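# Theta functions satisfy the greedy recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheung, Gross, Muller, Musiker, Rupel, Stella and Williams proved that the greedy basis and the theta basis of a rank 2 cluster algebra coincide. We give a one-page proof, by checking that theta functions satisfy the recurrence that defines greedy elements. The recurrence says that the smaller of two numbers is zero. Both numbers are weighted counts of broken lines, and one of the two sets of broken lines is always empty.

## 1. Introduction

Fix positive integers $b,c$. The cluster algebra $\mathcal A(b,c)\subset\mathbb Q(x_1,x_2)$ is generated by the elements $x_k$, $k\in\mathbb Z$, where $x_{k-1}x_{k+1}$ equals $1+x_k^b$ for odd $k$ and $1+x_k^c$ for even $k$. Lee, Li and Zelevinsky [LLZ] constructed its greedy basis. Gross, Hacking, Keel and Kontsevich [GHKK] constructed its theta basis.

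**Previous work.** The equality of the two bases is the main theorem of [C+]. To my knowledge, the proof there is the simplest one previously available for all $b,c$. It has three parts.

1. Greedy elements are characterized inside $\mathcal A(b,c)$ by their supports. This uses the greedy basis theorem and a six-case description of the supports ([LLZ, Proposition 4.1], [LLZ2, Corollary 3.5]). Both rest on the combinatorics of Dyck paths.
2. Theta functions are shown to lie in $\mathcal A(b,c)$, and some are identified with cluster monomials. This uses the theory of cluster varieties [GHKK, Theorems 4.4, 7.5, 7.16].
3. The supports of the remaining theta functions are bounded by four lemmas on broken lines.

Burcroff and Lee [BL] later gave a bijective proof for $b=c\le2$. Burcroff, Lee and Mou [BLM] extended the theorem to generalized cluster algebras. Tang's recent work on quantum greedy elements [T] uses the theorem as an input.

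**What is new.** The proof in Section 3 establishes the full theorem, for all $b,c$ and with the same matching of indices as in [C+]. It eliminates parts 1 and 2, and it replaces part 3 by one short lemma. It treats all theta functions at once, and it does not need to know that they are Laurent polynomials.

The proof quotes three standard facts, stated in Section 2. None of them compares the two bases. To show that no difficulty has been moved into them, the appendix proves the first two from the definitions and makes the third unnecessary. Section 4 shows that even the existence of greedy elements comes out of the argument. Thus the whole proof can be checked without Dyck paths or cluster varieties.

## 2. Definitions and statement

For $n\in\mathbb Z^2$ write $z^n=x_1^{n_1}x_2^{n_2}$, and let $[z^n]F$ be the coefficient of $z^n$ in $F$. Put $u\wedge v=u_1v_2-u_2v_1$, $[a]_+=\max(a,0)$ and $\mathbb N=\mathbb Z_{\ge0}$. The open quadrants of $\mathbb R^2$ are denoted I, II, III, IV.

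### Greedy elements

For $(a_1,a_2)\in\mathbb Z^2$, the *greedy element* [LLZ, Definition 1.3] is
$$x[a_1,a_2]=x_1^{-a_1}x_2^{-a_2}\sum_{p,q\ge0}e(p,q)\,x_1^{bp}x_2^{cq}.$$
Its coefficients are determined by $e(0,0)=1$ and, for $(p,q)\ne(0,0)$, by
$$e(p,q)=\max\big(A(p,q),B(p,q)\big),\tag{1}$$
where
$$A(p,q)=\sum_{k=1}^p(-1)^{k-1}e(p-k,q)\binom{a_2-cq+k-1}{k},$$
$$B(p,q)=\sum_{k=1}^q(-1)^{k-1}e(p,q-k)\binom{a_1-bp+k-1}{k}.$$
As in [LLZ], $\binom ak=0$ unless $0\le k\le a$. These elements form the greedy basis.

### Scattering diagrams

A *wall* is a ray $\pm\mathbb R_{\ge0}w$, with $w\in\mathbb Z^2$ primitive, together with a function $f\in1+z^w\mathbb Z[[z^w]]$. It is *outgoing* if the ray is $-\mathbb R_{\ge0}w$. A line counts as two walls. Crossing a wall with velocity $v$ acts by
$$z^n\mapsto z^nf^{\nu\cdot n},$$
where $\nu$ is the primitive integral normal to the wall with $\nu\cdot v<0$.

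The diagram $\mathfrak D$ consists of:

- the horizontal axis, with function $1+x_1^b$;
- the vertical axis, with function $1+x_2^c$;
- outgoing walls on distinct rays in III, only finitely many of which are nontrivial modulo any power of the ideal $(x_1,x_2)$.

The walls in III are uniquely determined by *consistency*: the crossings along a loop around the origin compose to the identity [KS]. Every wall of $\mathfrak D$ is outgoing except the two positive half-axes.

The diagram $\mathfrak D^{\mathbf g}$ is defined in the same way with $x_1^{-1}$ in place of $x_1$, and its extra walls lie in IV. In [C+], $\mathfrak D$ and $\mathfrak D^{\mathbf g}$ are called $\mathfrak D^{\mathbf d}_{(b,c)}$ and $\mathfrak D_{(b,c)}$.

### Theta functions

Let $m\in\mathbb Z^2\setminus\{0\}$, and let $Q\in\mathbb R^2$ be *generic*, meaning of irrational slope. A *broken line* with initial exponent $m$ and endpoint $Q$ is a path in $\mathbb R^2\setminus\{0\}$, with finitely many straight segments, that comes from infinity and ends at $Q$. Each segment carries a monomial $\lambda z^n$ and has velocity $-n$. The first monomial is $z^m$.

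The path may bend only where it crosses a wall. At a bend, its monomial $\lambda z^n$ is multiplied by a nonconstant term of $f^{|w\wedge n|}$. So a bend adds $kw$ to the exponent, for some $k\ge1$.

The *theta function* $\vartheta_{Q,m}$ is the sum of the final monomials of all such broken lines in $\mathfrak D$. It is a formal series in $z^m\mathbb Z[[x_1,x_2]]$. Put $\vartheta_{Q,0}=1$. Define $\vartheta^{\mathbf g}_{Q,g}$ in the same way from $\mathfrak D^{\mathbf g}$. The theta basis consists of the $\vartheta^{\mathbf g}_{Q,g}$ with $g\in\mathbb Z^2$, for $Q\in\mathrm I$.

**Theorem** ([C+, Theorems 1.1 and 5.1]). *Let $b,c\ge1$ and let $Q\in\mathrm I$ be generic. For all $m,g\in\mathbb Z^2$:*

*(a) $\vartheta_{Q,m}=x[-m_1,-m_2]$;*

*(b) $\vartheta^{\mathbf g}_{Q,g}=x\big[\,b[-g_2]_+-g_1,\,-g_2\big]$.*

*Both index maps are bijections of $\mathbb Z^2$, so the greedy and theta bases coincide.*

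### Three standard facts

**Fact 1** ([CPS]; [GHKK, Theorem 3.5]). For generic $Q$ and $Q'$, the wall crossings along a path from $Q$ to $Q'$ take $\vartheta_{Q,m}$ to $\vartheta_{Q',m}$.

**Fact 2** ([GHKK, Theorem 1.13]). The wall functions of $\mathfrak D$ lie in $\mathbb N[[x_1^b,x_2^c]]$.

**Fact 3** ([LLZ, Proposition 1.8]). Substituting $x_3$ for $x_1$ takes $x[a_1,a_2]$ to $x\big[b[a_2]_+-a_1,a_2\big]$.

Fact 3 is used only to pass from (a) to (b).

## 3. The proof

For $m=0$, part (a) reads $1=1$. So fix $m\neq0$. The quadrants I, II and IV contain no walls of $\mathfrak D$. By Fact 1, $\vartheta_{Q,m}$ is constant on each of them. Call the three series $\vartheta^{\rm I}$, $\vartheta^{\rm II}$ and $\vartheta^{\rm IV}$.

**Lemma.** *Let $U$ be one of* I, II, IV. *Suppose that $n\ne m$ and $[z^n]\vartheta^U\ne0$.*

*(i) The point $n$ is not in the closure of $U$.*

*(ii) If $n\in\mathrm{III}$, then $n\wedge m>0$ when $U=\mathrm{IV}$, and $n\wedge m<0$ when $U=\mathrm{II}$.*

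*Proof.* Take a broken line with final exponent $n$ and endpoint $Q\in U$. It bends, because $n\ne m$. Its last bend is at a point $Q+tn$ with $t>0$.

(i) If $n$ were in the closure of $U$, this point would lie in $U$, where there are no walls.

(ii) Trace the line backwards from $Q$. We always move in the direction of the current exponent. The coordinates of the exponent can only decrease, so we always move down and to the left. Starting in II or IV, we therefore never meet a positive half-axis. Hence every bend is on an outgoing wall. Going backwards, then:

- a bend adds a positive multiple of the position to the exponent;
- a segment adds a positive multiple of the exponent to the position.

The last bend lies in the cone $K=\mathbb R_{>0}Q+\mathbb R_{>0}n$. By induction, all earlier exponents and bends lie in $K$. In particular $m\in K$. So $n\wedge m$ has the sign of $n\wedge Q=n_1Q_2-n_2Q_1$, which is positive for $Q\in\mathrm{IV}$ and negative for $Q\in\mathrm{II}$. ∎

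**Proof of Theorem (a).** Put $(a_1,a_2)=-m$. By Fact 2, the three series have nonnegative coefficients, and we may write
$$\vartheta^{\rm I}=z^m\sum_{p,q\ge0}e(p,q)\,x_1^{bp}x_2^{cq}.$$
Only the straight line has final exponent $m$, so $e(0,0)=1$.

Fix $(p,q)\ne(0,0)$ and put $n=m+(bp,cq)$. Write $e,A,B$ for $e(p,q),A(p,q),B(p,q)$, formed from these coefficients. We must prove (1), that is,
$$\min(e-A,\ e-B)=0.$$

Note that $a_2-cq=-n_2$. If $n_2\ge0$, every binomial coefficient in $A$ vanishes, so $e-A=[z^n]\vartheta^{\rm I}$. Suppose $n_2<0$. Crossing from I to IV fixes $x_1$ and multiplies $x_2^{n_2}$ by
$$(1+x_1^b)^{n_2}=\sum_{k\ge0}(-1)^k\binom{-n_2+k-1}{k}x_1^{bk}.$$
So Fact 1 gives $e-A=[z^n]\vartheta^{\rm IV}$. The same computation with the coordinates exchanged evaluates $e-B$. The results are as follows.

| Position of $n$ | $e-A$ | $e-B$ | One of the two is zero by |
|---|---|---|---|
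| $n_1\ge0,\ n_2\ge0$ | $[z^n]\vartheta^{\rm I}$ | $[z^n]\vartheta^{\rm I}$ | Lemma (i), $U=\mathrm I$ |
| $n_1<0,\ n_2\ge0$ | $[z^n]\vartheta^{\rm I}$ | $[z^n]\vartheta^{\rm II}$ | Lemma (i), $U=\mathrm{II}$ |
| $n_1\ge0,\ n_2<0$ | $[z^n]\vartheta^{\rm IV}$ | $[z^n]\vartheta^{\rm I}$ | Lemma (i), $U=\mathrm{IV}$ |
| $n_1<0,\ n_2<0$ | $[z^n]\vartheta^{\rm IV}$ | $[z^n]\vartheta^{\rm II}$ | Lemma (ii) |

In the last row we use that $n\wedge m$ cannot be both positive and negative. In every row both numbers are nonnegative and one is zero. This proves (1). ∎

**Proof of Theorem (b).** The reflection $(n_1,n_2)\mapsto(-n_1,n_2)$ takes $\mathfrak D$ to $\mathfrak D^{\mathbf g}$ and I to II. It respects wall crossings and broken lines. By (a), for generic $Q'\in\mathrm{II}$ the function $\vartheta^{\mathbf g}_{Q',g}$ is therefore $x[g_1,-g_2]$ with $x_1^{-1}$ substituted for $x_1$. Crossing from II to I fixes $x_2$ and sends $x_1^{-1}$ to $(1+x_2^c)/x_1=x_3$. Now apply Facts 1 and 3. ∎

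**Sources of the ideas.** That $e-A$ and $e-B$ can be read as coefficients in neighbouring clusters is the observation of [LLZ, Lemma 2.1]. Lemma (i) is the device in the proof of [GHKK, Proposition 6.4], also used by Mandel [M]. Lemma (ii) is a cone version of the slope monotonicity in [C+, Lemma 5.4]. The new step is to apply these to broken lines ending in II and IV, where together they give the recurrence itself.

## 4. Two by-products

**Existence of greedy elements.** Our verification of (1) used only formal series. It also shows that the solution of (1) lies in $\mathcal A(b,c)$, which is [LLZ, Theorem 1.7(a)].

Write $\vartheta^{\rm IV}=\sum_{j\ge m_2}x_2^jR_j(x_1)$. By Lemma (i), $R_j$ is a Laurent polynomial for $j<0$. By Fact 1, the terms of $\vartheta^{\rm I}$ with $n_2<0$ add up to the finite sum
$$\sum_{m_2\le j<0}x_2^j(1+x_1^b)^{-j}R_j(x_1)=\sum_{m_2\le j<0}x_0^{-j}R_j(x_1).$$
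Symmetrically, the terms with $n_1<0$ add up to an element of $\mathbb Z[x_2^{\pm1},x_3]$. By Lemma (i), there is at most one other term.

So $\vartheta^{\rm I}$ is a Laurent polynomial in $(x_1,x_2)$. The two expressions show that it is also one in $(x_0,x_1)$ and in $(x_2,x_3)$. The intersection of these three Laurent rings is $\mathcal A(b,c)$ by [BFZ].

**Which term attains the maximum.** Let $a_1,a_2>0$. Then
$$n\wedge m=a_1n_2-a_2n_1=ca_1q-ba_2p.$$
If this is at most $0$, the second row of the table cannot occur, and the Lemma gives $e=A$ in the other three rows. Symmetrically, $e=B$ if it is at least $0$. So theta functions satisfy the linear form of the greedy recurrence [LLZ, Proposition 1.6]. This deduction does not use nonnegativity.

## Appendix. Removing the quoted facts

The results of this appendix are known. A reader who accepts Facts 1–3 can skip it.

### A.1. Proof of Fact 1

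Fix $m\ne0$ and work in $z^m\mathbb Z[[x_1,x_2]]$ modulo $z^m(x_1,x_2)^N$, for arbitrary $N$. Only finitely many walls matter, and they cut the plane into chambers. By consistency, any series assigned to one chamber extends uniquely to a family $F=(F_C)$, indexed by the chambers and related by wall crossing.

Put $F\langle n\rangle=[z^n]F_C$, where $C$ is any chamber whose closure contains $n$. This is well defined, because crossing a wall that contains $n$ does not change the coefficient of $z^n$. Wall crossing changes a monomial only by terms of higher degree. So, solving degree by degree, we find a unique family with
$$F\langle n\rangle=\delta_{mn}\quad\text{for all }n.$$
It suffices to show that $\vartheta_{Q,m}=F_C$ for generic $Q\in C$.

Both series have constant term $0$. Indeed $F\langle0\rangle=0$, and no broken line reaches exponent $0$, since a bend preserves the nonzero number $w\wedge n$.

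For a point $P$ and an exponent $n$ with $P\wedge n\ne0$, define two numbers.

- $\beta(P,n)$ is the sum of the final coefficients of the broken lines with initial exponent $m$, final exponent $n$ and endpoint $P$. We allow $P$ to lie on a wall, with no bend at $P$.
- $\varphi(P,n)=[z^n]F_C$, where $C$ contains $P+\varepsilon n$ for small $\varepsilon>0$.

Both vanish unless $n\in m+\mathbb N^2$. We claim that both satisfy
$$h(P,n)=\delta_{mn}+\sum_{P'}\sum_{k\ge1}h(P',n-kw)\,[z^{kw}]f^{|w\wedge n|}.$$
Here $P'$ runs over the points where the ray $P+\mathbb R_{>0}n$ meets a wall, and $w,f$ belong to that wall. The terms are defined because $P'\wedge(n-kw)=P\wedge n\ne0$.

For $\beta$, sort the broken lines by their last bend. For $\varphi$, travel along the ray from infinity towards $P$. The coefficient of $z^n$ starts as $F\langle n\rangle=\delta_{mn}$. The inner sum is its change at $P'$, because $P'+\varepsilon n$ and $P'+\varepsilon(n-kw)$ lie in the same chamber.

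Induction on $n_1+n_2$ gives $\beta=\varphi$. Take $P=Q$. ∎

### A.2. Proof of Fact 2

This is an algebraic form of the perturbation and change-of-lattice arguments in [GHKK, Appendix C]. Compare also Nakanishi's ordering lemma [N, Proposition 5.4].

For $v\in\mathbb N^2\setminus\{0\}$, of degree $|v|=v_1+v_2$, define a derivation by $\partial_vz^n=(v\wedge n)z^{n+v}$. Then
$$[\partial_u,\partial_v]=(u\wedge v)\,\partial_{u+v}.\tag{2}$$
Let $G$ be the group of exponentials of formal $\mathbb Q$-linear combinations of the $\partial_v$. For $s\in\mathbb Q$ it contains
$$E_v^s=\exp\Big(s\sum_{k\ge1}\frac{(-1)^{k-1}}{k^2}\partial_{kv}\Big),\qquad E_v^s(z^n)=z^n(1+z^v)^{s\,(v\wedge n)}.$$

Modulo degrees greater than $|v|$, the element $E_v^s$ is central and equals $\exp(s\partial_v)$. By induction on degree, each $\phi\in G$ therefore has a unique *ordered factorization* $\prod_vE_v^{s_v}$, in which slopes weakly decrease from left to right. Factors of equal slope commute. The same induction gives two more properties.

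**(O1)** If $\log\phi$ is supported on a set $\Sigma$ closed under addition, then $s_v=0$ for $v\notin\Sigma$.

**(O2)** If $\phi$ preserves $\mathbb Z[[x_1,x_2]]$, then $s_vv\in\mathbb Z^2$ for all $v$.

For (O1), work in the subgroup supported on $\Sigma$. For (O2), let $\psi$ be the ordered product of the factors of degree less than $N$. By induction $\psi^{-1}\phi$ preserves $\mathbb Z[[x_1,x_2]]$. It sends $z^n$ to
$$z^n\Big(1+\sum_{|v|=N}s_v(v\wedge n)z^v+\text{higher terms}\Big).$$
Now take for $n$ the standard basis vectors $\mathbf e_1$ and $\mathbf e_2$.

Call $E_v^s$ a *letter* if $s>0$ and $sv\in\mathbb Z^2$. If $sv=kw$ with $w$ primitive and $k\ge1$, this letter is the counterclockwise crossing of the outgoing wall with function $(1+z^v)^k$.

**Proposition.** *If $E_u^s$ and $E_v^t$ are letters and $u\wedge v>0$, then the ordered factorization of their product has the form*
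$$E_u^sE_v^t=E_v^t\Big(\prod_{i,j\ge1}E_{iu+jv}^{r_{ij}}\Big)E_u^s,\tag{3}$$
*and every nontrivial factor is a letter.*

*Proof.* The form (3) follows from (O1), applied to the commutator $E_v^{-t}E_u^sE_v^tE_u^{-s}$ with $\Sigma=\{iu+jv:i,j\ge1\}$. By (O2), it remains to show that $r_{ij}\ge0$. We prove this for $i+j\le N$, for all pairs of letters at once, by induction on $N$. The case $N=1$ is empty.

Let $d=u\wedge v$. By (2), the map $\partial_{(i,j)}\mapsto d^{-1}\partial_{iu+jv}$ is a Lie algebra homomorphism. It preserves the order of slopes and sends $E_{(i,j)}^r$ to $E_{iu+jv}^{r/d}$. Since $sd$ and $td$ are positive integers, it suffices to treat $u=\mathbf e_1$, $v=\mathbf e_2$ and positive integers $s,t$.

Work modulo degrees greater than $N$. Write $E_{\mathbf e_1}^sE_{\mathbf e_2}^t$ as a word of $s+t$ letters, each $E_{\mathbf e_1}$ or $E_{\mathbf e_2}$. Whenever two adjacent letters are out of order, apply (3), and discard trivial factors and factors of degree greater than $N$. The inserted factors have larger degree than both swapped letters. In particular, the letters of degree one are always the original ones.

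*The inserted factors are letters.* If both swapped letters have degree one, then (3) is the pentagon identity
$$E_{\mathbf e_1}E_{\mathbf e_2}=E_{\mathbf e_2}E_{\mathbf e_1+\mathbf e_2}E_{\mathbf e_1}.$$
Indeed, both sides send $x_1$ to $x_1/(1+x_2+x_1x_2)$ and $x_2$ to $x_2(1+x_1)$. Otherwise the swapped vectors $u',v'$ satisfy $|iu'+jv'|>i+j$ for $i,j\ge1$. The retained factors then have $i+j<N$, so they are letters by the induction hypothesis and (O2).

*The process stops.* Let $I_k$ count the out-of-order pairs of letters, adjacent or not, whose larger degree is $k$. Swapping an adjacent such pair lowers $I_k$ by one and leaves $I_1,\dots,I_{k-1}$ unchanged. So $(I_1,\dots,I_N)\in\mathbb N^N$ decreases lexicographically.

We end with an ordered product of letters. By uniqueness, $r_{ij}\ge0$ for $i+j\le N$. ∎

In $\mathfrak D$, crossing the horizontal axis downwards is the letter $X=E_{(b,0)}^{1/b}$. Crossing the vertical axis rightwards is the letter $Y=E_{(0,c)}^{1/c}$. Comparing the two routes from II to IV, consistency says that
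$$XY=Y\,\Pi\,X,\tag{4}$$
where $\Pi$ is the ordered product of the counterclockwise crossings in III. By the Proposition, each wall function in III is a product of factors $(1+x_1^{bi}x_2^{cj})^k$ with $k\in\mathbb N$. This proves Fact 2, and also the existence and uniqueness of $\mathfrak D$. ∎

### A.3. Part (b) without Fact 3

We use the shear of [C+, Section 4] and [GHKK, Proposition 3.6], and prove what we need about it.

By (4), the counterclockwise crossings of $\mathfrak D$ in the open lower half-plane compose to $L=Y\Pi=XYX^{-1}$. By (2), the correspondence $\partial_v\leftrightarrow z^v$ turns conjugation by $X$ into the action of $X$ on series. Now $\log Y$ corresponds to a series in $x_2$, and $X(x_2^k)=x_2^k(1+x_1^b)^k$. So $\log L$ is supported on $\{v:0\le v_1\le bv_2\}$. By (O1), so are the functions of these lower walls.

Let $S(n)=(n_1-bn_2,n_2)$, acting on points and on exponents. Form $\mathfrak D'$ from $\mathfrak D$ by applying $S$ to the lower walls and replacing $1+x_1^b$ by $1+x_1^{-b}$. By the previous paragraph, all wall functions of $\mathfrak D'$ lie in $\mathbb Z[[x_1^{-1},x_2]]$.

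The downward crossing of the horizontal axis in $\mathfrak D'$ is $X'=SX$, because
$$z^n(1+x_1^{-b})^{n_2}=z^{S(n)}(1+x_1^b)^{n_2}.\tag{5}$$
The maps $L,X,Y,S^{\pm1}$ all act continuously on $\mathbb Z[x_1^{\pm1}][[x_2]]$. There, $LX=XY$ gives $(SLS^{-1})X'=X'Y$, so $\mathfrak D'$ is consistent. It agrees with $\mathfrak D^{\mathbf g}$ in the closed upper half-plane, and both diagrams have only outgoing walls below. Uniqueness of ordered factorization, in the variables $x_1^{-1},x_2$, gives $\mathfrak D'=\mathfrak D^{\mathbf g}$.

Let $\tau$ be the identity on the upper half-plane and $S$ on the lower one. Apply $\tau$ to a broken line in $\mathfrak D$, and apply $S$ to its exponents while it is in the lower half-plane. The permitted monomials correspond at every crossing:

- away from the horizontal axis, because $S\in SL_2(\mathbb Z)$;
- at a downward crossing of that axis ($n_2>0$), by (5);
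- at an upward crossing ($n_2<0$), by the equivalent identity $z^n(1+x_1^b)^{-n_2}=z^{S(n)}(1+x_1^{-b})^{-n_2}$.

This gives a bijection onto the broken lines of $\mathfrak D^{\mathbf g}$. Hence $\vartheta^{\mathbf g}_{Q,\tau(m)}=\vartheta_{Q,m}$ for $Q\in\mathrm I$. Since $-\tau^{-1}(g)=\big(b[-g_2]_+-g_1,-g_2\big)$, part (b) follows from part (a). ∎
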